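\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A probabilistic approach to localisation of generalised directed polymers for random HJB equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakhtin and Khanin attached a directed polymer to every randomly forced viscous Hamilton--Jacobi equation with convex Hamiltonian. They conjectured that it localises in dimensions one and two, and in higher dimension when the forcing is large. We prove this, in the time-averaged sense of Bates and Chatterjee, for uniformly convex Hamiltonians with bounded Hessian. In dimension two the slope of the initial condition must avoid a closed Lebesgue-null set, which is empty for anisotropic quadratic Hamiltonians. The proof replaces the Cole--Hopf transformation by a Girsanov linearisation of the difference of two solutions.
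\end{abstract}

\section{Introduction}
This paper deals with the optimal trajectories of the randomly forced HJB equation
\begin{align}\label{HJB}
\left\{
\begin{array}{ll}
\partial_t u=\frac12\Delta u+f(\nabla u)+\beta\,\partial_tW, & (t,x)\in[-T,0]\times\R^d,\\
u(-T,x)=\theta\cdot x, & x\in\R^d,
\end{array}
\right.
\end{align}
where $f$ is convex, $\beta>0$, and the Gaussian noise $\partial_tW$ is white in time, smooth and stationary in space. Fix the noise and let $B$ be an independent Brownian motion. The \emph{generalised directed polymer} is the solution of
\begin{align}\label{polymer}
\der X_r=\nabla f(\nabla u(-r,X_r))\,\der r+\der B_r,\qquad X_0=0,\qquad r\in[0,T].
\end{align}
We write $\mu_T$ for the law of its endpoint $X_T$. For $f(p)=|p|^2/2$ this is the classical polymer in a random potential.

Bakhtin and Khanin introduced \eqref{polymer} in \cite{BK}; their unknown is $-u$ and their Hamiltonian is $f(-\,\cdot)$. Their Conjecture~4 asserts that the polymer is localised for $d=1,2$, and that for $d\ge3$ it is diffusive for small forcing and localised for large forcing. We address the localisation statements. Assume $\alpha I\le\nabla^2f\le\Lambda I$ with $\alpha>0$, and consider three cases:
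\begin{itemize}
\item[(i)] $d=1$, any $\beta>0$ and any $\theta$;
\item[(ii)] $d=2$, any $\beta>0$, and $\theta$ in an open set of full Lebesgue measure;
\item[(iii)] any $d$, $\beta$ large, and any $\theta$.
\end{itemize}
In each case we show that, almost surely, a bounded number of unit balls carry nearly all of $\mu_T$ for most $T$. Moreover a single ball of fixed radius does so for a set of $T$ of positive density.

The method is as follows. Set
\begin{align*}
\lambda=\lim_{T\to\infty}\frac1T\E\,u(0,0),\qquad \gamma=\lim_{T\to\infty}\frac1{\alpha T}\log\E\,e^{\alpha u(0,0)}.
\end{align*}
Hu, Madec and Richou \cite{HMR} study large time behaviour by viewing the difference of two solutions of an HJB equation as the solution of a BSDE, whose driver they absorb by a Girsanov transformation. We take this idea from them. We absorb only the part of the driver that is tangent at one of the two solutions. The new probability is then the law of the polymer, and the remainder has a sign. For a second solution $u'$ with an additional force $g$, the exponential change of variable used for quadratic BSDEs \cite{Kob} gives
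\begin{align*}
e^{\alpha(u'-u)(0,0)}\ \ge\ E\exp\Big(\alpha(u'-u)(-T,X_T)+\alpha\int_0^Tg(-r,X_r)\,\der r\Big).
\end{align*}
First, we let $g$ be a weak reward placed along an independent recurrent random walk. Its gain is governed by a pinning problem with parameter $\varepsilon$, and its Cameron--Martin cost by one with parameter $\varepsilon^2$. This yields $\gamma>\lambda$. In dimension two we need a bound on the increments of the polymer, which we obtain by letting $u'$ have another slope. Finally, we let $u'$ start earlier than $u$. If a part of $\mu_T$ were spread out, it would make $u(0,0)$ grow at rate $\gamma$, which is impossible. Independence of the noise in time takes the place of the coupling estimate of \cite{HMR}.

Localisation is well understood when the polymer is a Gibbs measure. Carmona and Hu \cite{CH} and Comets, Shiga and Yoshida \cite{CSY} linked it to a gap between quenched and annealed free energies. This gap exists at all temperatures for $d=1$ by Comets and Vargas \cite{CV}, and for $d=2$ by Lacoin \cite{La}. Vargas \cite{Va} introduced asymptotic pure atomicity. Bates and Chatterjee \cite{BC} proved it throughout the low temperature phase, together with geometric localisation with positive density. These are the two properties that we establish. Continuous versions are in \cite{BS,BM}, and finer results for the one-dimensional continuum polymer are in \cite{DZ}. All these works use a partition function, and the recent construction of infinite-volume polymers in \cite{Li} also concerns the quadratic Hamiltonian. For general $f$ there is no partition function and no explicit annealed free energy. To our knowledge, no localisation result was available when the Cole--Hopf transformation fails.

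Some ingredients are borrowed. The passage from a gap to localisation follows the pattern of \cite{CSY,Va,BC}. Raising the potential along a random path is the size-biasing construction of Birkner \cite{Bi}, changes of measure on the environment are central in \cite{La}, and the renewal estimates are standard for pinning models \cite{Gi}.

Our result has the following limits. It is a statement about time averages, and does not bound the variance of $\mu_T$ for all $T$. It does not cover every convex $f$; some strict convexity is necessary, since $X$ is a Brownian motion with constant drift when $f$ is affine. In case (ii) we do not know whether the exceptional set is always empty, so a prescribed slope such as $\theta=0$ may be missed. The diffusive part of the conjecture is not treated.

Section 2 fixes the notation. Section 3 contains the linearisation and defines the two growth rates. In Section 4 we prove that these rates differ and deduce localisation. Section 5 gives the interpretation in optimal control.

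\section{Notations}
We denote by $B(y,R)$ the open ball of $\R^d$ and by $\|\cdot\|_2$ the $L^2$ norm. Let $\xi$ be a white noise on $\R\times\R^d$, with probability $\Pb$ and expectation $\E$. Let $\G_t$ be generated by its restriction to $[-t,0]\times\R^d$. We set
\begin{align*}
W(t,x)=\int_0^t\!\!\int_{\R^d}\rho(x-y)\,\xi(\der s,\der y),\qquad \sigma=\beta\|\rho\|_2 .
\end{align*}
The following is assumed throughout.

\begin{hypo}\label{H1}
\begin{enumerate}
\item $f\in C^2(\R^d)$, and $\alpha I\le\nabla^2f\le\Lambda I$ for some $0<\alpha\le\Lambda$.
\item $\rho$ is a smooth probability density supported in $B(0,1)$, and $\beta>0$.
\end{enumerate}
\end{hypo}

Let $\mathscr W$ be the space of functions of $(t,x)$ whose $x$-derivatives of every order are jointly continuous and $O(\sqrt{\log(2+|x|)})$, uniformly on bounded time intervals. Almost surely $W\in\mathscr W$. Replacing $\xi$ by $\xi+h$, with $h\in L^2(\R\times\R^d)$, adds $\int_0^t\rho*h$ to $W$; convolutions are in space. The result is still in $\mathscr W$, and
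\begin{align}\label{CM}
\beta\int_s^t\sup_x|\rho*h(r,x)|\,\der r\le\sigma\sqrt{t-s}\,\|h\|_2 .
\end{align}
We use three classical facts, for which we refer to \cite{Bo}.
\begin{enumerate}
\item The law of $\xi+h$ has density $\exp(\xi(h)-\|h\|_2^2/2)$ with respect to that of $\xi$.
\item If $|Y(\xi+h)-Y(\xi)|\le c\|h\|_2$ for all $h$, then $\Pb(|Y-\E Y|>y)\le2e^{-y^2/2c^2}$.
\item Spatial translations of $\xi$ are mixing.
\end{enumerate}
The lower density of $I\subset\R_+$ is $\liminf_{T\to\infty}|I\cap[0,T]|/T$. Constants $c,C>0$ may change from line to line.

\section{Preliminaries}
\subsection{The equation and its linearisation}
In this subsection $W\in\mathscr W$ is fixed.

\begin{definition}
A function $u$ is a solution on $[s,t]$ if $u-\beta W$ is of class $C^{1,2}$, if $\partial_t(u-\beta W)=\frac12\Delta u+f(\nabla u)$, and if $|\nabla u|\le C(1+|x|)^{1/2}$ on $[s,t]\times\R^d$.
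\end{definition}

Given a solution $u$, let $P^u_{t,x}$ be the law of
\begin{align*}
X_r=x+\int_0^rb_{r'}\,\der r'+B_r,\qquad b_r=\nabla f(\nabla u(t-r,X_r)),\qquad r\in[0,t-s].
\end{align*}
The drift is locally Lipschitz in space and grows sublinearly. Hence $X$ is well defined and Markov, and $\sup_r|X_r|$ has a Gaussian tail. By Girsanov's theorem, $P^u_{t,x}$ is equivalent to Wiener measure, with relative entropy $\frac12E^u_{t,x}\int|b_r|^2\der r$.

\begin{lemma}[Linearisation]\label{lin}
Let $u$ and $u'$ be solutions on $[s,t]$ for the noises $\xi$ and $\xi+h$. Put $w=u'-u$, $g=\beta\rho*h$, and
\begin{align*}
Y_r=w(t-r,X_r)+\int_0^rg(t-r',X_{r'})\,\der r' .
\end{align*}
Then, for $0<q\le\alpha$,
\begin{align}\label{sandwich}
E^u_{t,x}Y_{t-s}\le\frac1q\log E^u_{t,x}e^{qY_{t-s}}\le w(t,x)\le\frac1\Lambda\log E^u_{t,x}e^{\Lambda Y_{t-s}} .
\end{align}
\end{lemma}
\begin{proof}
The function $w$ is the sum of a $C^{1,2}$ function and a time primitive of $g$, so It\^o's formula applies. With $Z_r=\nabla w(t-r,X_r)$ we get the BSDE
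\begin{align*}
\der Y_r=-Q_r\,\der r+Z_r\cdot\der B_r,\qquad Q_r=\big[f(\nabla u')-f(\nabla u)-\nabla f(\nabla u)\cdot\nabla w\big](t-r,X_r).
\end{align*}
Hypothesis \ref{H1} gives $\frac\alpha2|Z_r|^2\le Q_r\le\frac\Lambda2|Z_r|^2$. The drift of $e^{qY}$ is $qe^{qY}(\frac q2|Z|^2-Q)$. Thus $e^{qY}$ is a local supermartingale for $q\le\alpha$ and a local submartingale for $q=\Lambda$. It is dominated by $\exp(C(1+\sup_r|X_r|)^{3/2})$, which is integrable. The first inequality is Jensen's.
\end{proof}

\begin{lemma}[Existence and uniqueness]
For all $s$ and $\theta$ there is a unique $u_s^\theta$ which is a solution on every interval $[s,t]$ and satisfies $u_s^\theta(s,x)=\theta\cdot x$.
\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{sandwich}. For existence on $[s,s+T]$, put $V=\beta(W-W(s,\cdot))$. The function $z=u-V$ must solve
\begin{align*}
\partial_tz=\tfrac12\Delta z+f(\nabla z+\nabla V)+\tfrac12\Delta V .
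\end{align*}
Replace $V$ and $f$ by $\chi(x/k)V$ and $\chi(p/k)f$, where $\chi$ is a smooth cutoff. Picard iteration in Duhamel's formula then gives a classical solution with bounded gradient. The bounds on $V$, and the bound $|\nabla f(p)|\le C(1+|p|)$, hold uniformly in $k$.

We claim that $|\nabla z|<\Psi:=(K+|x|^2)^{(1+(t-s)/T)/8}$ for some $K$ independent of $k$. This is true at time $s$ if $K$ is large. At a first point of equality, let $e$ be the direction of $\nabla z$. Then $\partial_ez-\Psi$ attains there its maximum over earlier times. Differentiating the equation gives, at that point,
\begin{align*}
\frac{\log(K+|x|^2)}{8T}\Psi=\partial_t\Psi
&\le\tfrac12\Delta\Psi+C(1+\Psi+|\nabla V|)(|\nabla\Psi|+|\nabla^2V|)+|\nabla\Delta V|\\
&\le C\sqrt{\log(2+|x|)}\,\Psi ,
\end{align*}
with $C$ independent of $K\geq1$. This is impossible for large $K$. Local parabolic estimates now allow us to let $k\to\infty$.
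\end{proof}

By uniqueness the approximations converge, so all our objects are jointly measurable. The field $u_s^\theta(t,x)-\theta\cdot x$ is stationary in $x$ and depends only on the noise in $[s,t]$.

We write $U_T^\theta=u_{-T}^\theta(0,0)$. We denote by $P_T$, $E_T$ the law of the polymer \eqref{polymer} and its expectation, and we set $\EE_T=\E E_T$. The index $\theta$ is omitted when it is zero.

\begin{rema}\label{gal}
Let $v\in\R^d$. The function $u_s^\theta(t,x-vt)-\theta\cdot(x-vt)-f(\theta)(t-s)$ is the solution of slope $0$ for the Hamiltonian
\begin{align*}
\tilde f(p)=f(\theta+p)-f(\theta)-v\cdot p
\end{align*}
and the noise $\xi(t,x-vt)$, which is again a white noise. The polymer becomes $X_r-vr$, and $U_T^{\theta+p}$ becomes $\tilde U_T^p=U_T^{\theta+p}-(f(\theta)+v\cdot p)T$. So we may always take $\theta=0$ and subtract an affine function from $f$. This preserves $\alpha$ and $\Lambda$.
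\end{rema}

\subsection{The two growth rates}
Let $V=\beta(W-W(-T,\cdot))$. For a Brownian motion with drift $X$ starting from $0$, define
\begin{align*}
J_T(X)=V(0,0)+\int_0^T\nabla V(-r,X_r)\cdot\der X_r+\frac12\int_0^T\Delta V(-r,X_r)\,\der r .
\end{align*}
By It\^o's formula, $J_T(X)$ is the limit in probability of $\sum_k[V(-r_k,X_{r_k})-V(-r_{k+1},X_{r_k})]$ as the mesh of the partition $(r_k)$ tends to $0$. In particular, if $X$ is independent of $\xi$, then $J_T(X)$ has law $\mathcal N(0,\sigma^2T)$. It\^o's formula for $u_{-T}^\theta-V$ gives
\begin{align}\label{ito}
U_T^\theta=\theta\cdot X_T+J_T(X)+\int_0^Tf(p_r)\,\der r-\int_0^Tp_r\cdot\der X_r,\qquad p_r=\nabla u_{-T}^\theta(-r,X_r).
\end{align}

\begin{lemma}\label{apriori}
The variable $U^\theta_T-f(\theta)T$ is bounded below by a centred Gaussian variable, and
\begin{align}
\E\,e^{\Lambda(U_T^\theta-f(\theta)T)}&\le e^{\Lambda^2\sigma^2T/2},\label{expmom}\\
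\EE_T\int_0^T|b_r-\nabla f(\theta)|^2\,\der r&\le4\Lambda^2\sigma^2T.\label{energy}
\end{align}
\end{lemma}
\begin{proof}
By Remark \ref{gal} we may assume $\theta=0$, $f(0)=0$ and $\nabla f(0)=0$. Then $0\le f(p)\le\Lambda|p|^2/2$. Let $E^0$ be the Wiener expectation. By \eqref{ito}, $U_T\ge E^0J_T$, which is a centred Gaussian variable. Also by \eqref{ito},
\begin{align*}
e^{\Lambda J_T}\ge e^{\Lambda U_T}\exp\Big(\Lambda\int_0^Tp_r\cdot\der X_r-\frac{\Lambda^2}2\int_0^T|p_r|^2\der r\Big).
\end{align*}
The last factor has $E^0$-mean one, because $p_r$ grows sublinearly in $X_r$. This proves \eqref{expmom}.

Next, $p\cdot\nabla f(p)-f(p)\ge|\nabla f(p)|^2/(2\Lambda)$. Put $\mathcal E=E_T\int_0^T|b_r|^2\der r$. Identity \eqref{ito} under $P_T$ and the entropy inequality give
\begin{align*}
U_T\le E_TJ_T-\frac{\mathcal E}{2\Lambda},\qquad 2\Lambda E_TJ_T\le\frac{\mathcal E}2+\log E^0e^{2\Lambda J_T}.
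\end{align*}
Hence $0\le\E U_T\le-\E\mathcal E/(4\Lambda)+\Lambda\sigma^2T$, which is \eqref{energy}.
\end{proof}

Let $\theta=0$ and $\varphi_{t,n}(y)=u_{-t-n}(-t,y)$. This stationary field is independent of $\G_t$, and $\varphi_{t,n}(y)$ has the law of $U_n$. Lemma \ref{lin}, applied on $[-t,0]$ to $u_{-t}$ and $u_{-t-n}$, gives
\begin{align}\label{step}
\frac1\alpha\log\int e^{\alpha\varphi_{t,n}}\der\mu_t\ \le\ U_{t+n}-U_t\ \le\ \frac1\Lambda\log\int e^{\Lambda\varphi_{t,n}}\der\mu_t .
\end{align}
For general $\theta$ we set
\begin{align*}
m_\theta(T)=\E U_T^\theta,\qquad a_\theta(T)=\frac1\alpha\log\E\,e^{\alpha U_T^\theta}.
\end{align*}

\begin{lemma}\label{rates}
The limits $\lambda(\theta)=\lim m_\theta(T)/T$ and $\gamma(\theta)=\lim a_\theta(T)/T$ exist and are convex in $\theta$. They satisfy
\begin{align*}
f(\theta)\le\lambda(\theta)\le\gamma(\theta)\le f(\theta)+\Lambda\sigma^2/2,\qquad a_\theta(T)\le T\gamma(\theta).
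\end{align*}
Along any fixed arithmetic progression, $U_T^\theta/T\to\lambda(\theta)$ almost surely.
\end{lemma}
\begin{proof}
By \eqref{step}, independence and Remark \ref{gal}, the functions $m_\theta$ and $a_\theta$ are superadditive. The limits and the bounds follow from Fekete's lemma and Lemma \ref{apriori}. By \eqref{sandwich}, $U_T^{\theta'}\ge U_T^\theta+(\theta'-\theta)\cdot E_TX_T$, where the polymer has slope $\theta$. So $U_T^\theta$ is convex in $\theta$, and so are $m_\theta(T)$ and $a_\theta(T)$. Finally, \eqref{sandwich} and \eqref{CM} give $|U_T^\theta(\xi+h)-U_T^\theta(\xi)|\le\sigma\sqrt T\|h\|_2$. Gaussian concentration and the Borel--Cantelli lemma conclude the proof.
\end{proof}

\section{Large time behaviour}
\subsection{First behaviour: a gap between the growth rates}
Let $\Gamma=\{\theta:\gamma(\theta)>\lambda(\theta)\}$. This set is open, since finite convex functions are continuous.

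\begin{theorem}\label{gap}
Assume Hypothesis \ref{H1}.
\begin{itemize}
\item[(i)] If $d=1$, then $\Gamma=\R$.
\item[(ii)] If $d=2$, then $\Gamma$ contains every point at which $\gamma$ has a second order Taylor expansion. In particular $\Gamma$ has full Lebesgue measure, and $\Gamma=\R^2$ if $f$ is a quadratic form.
\item[(iii)] For every $d$ there is $\beta_1=\beta_1(d,\alpha,\Lambda,\rho)$ such that $\Gamma=\R^d$ for all $\beta\ge\beta_1$.
\end{itemize}
\end{theorem}

The proof needs three auxiliary results. In all of them $\theta=0$.

\begin{lemma}\label{plant}
Let $h$ be a bounded random element of $L^2([-T,0]\times\R^d)$, independent of the noise and of the polymer. Let $h'$ be an independent copy, and let $\mathsf E$ be the expectation over $h$ and $h'$. Then
\begin{align*}
\alpha\big(a(T)-m(T)\big)\ge2\,\EE_T\log\mathsf E\exp\Big(\frac{\alpha\beta}2\int_0^T\rho*h(-r,X_r)\,\der r\Big)-\log\mathsf E\,e^{\langle h,h'\rangle}.
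\end{align*}
\end{lemma}
\begin{proof}
The law of $\xi+h$ has density $\Theta=\mathsf E\exp(\xi(h)-\|h\|_2^2/2)$, and $\E\Theta^2=\mathsf Ee^{\langle h,h'\rangle}$. By \eqref{sandwich} with $q=\alpha/2$ and the Cauchy--Schwarz inequality,
\begin{align*}
\EE_T\Big[e^{\alpha U_T/2}\,\mathsf E\,e^{\frac{\alpha\beta}2\int_0^T\rho*h(-r,X_r)\der r}\Big]
\le\E\,\mathsf E\,e^{\alpha U_T(\xi+h)/2}
=\E\big[\Theta e^{\alpha U_T/2}\big]\le(\E\Theta^2)^{1/2}e^{\alpha a(T)/2}.
\end{align*}
Take logarithms and apply Jensen's inequality on the left.
\end{proof}

Given a time step $\tau\in(0,1]$, we take $T=M\tau$ with $M$ an integer, and we set
\begin{align*}
O_i=\sup_{0\le r\le\tau}|X_{i\tau+r}-X_{i\tau}| .
\end{align*}
By the Cauchy--Schwarz and Doob inequalities and \eqref{energy},
\begin{align}\label{ballistic}
\frac1M\sum_{i=0}^{M-1}\EE_TO_i^2\le4\tau^2\big(|\nabla f(0)|^2+4\Lambda^2\sigma^2\big)+8d\tau .
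\end{align}

\begin{proposition}\label{crit}
Let $A\ge1$, let $N\ge1$ be an integer, and let $(R_n)_{n\ge1}$ be nondecreasing with $R_1=1$. Put $\Sigma_N=\sum_{n=1}^NR_n^{-d}$. Assume the following.
\begin{enumerate}
\item There is a random walk on $\R^d$, with i.i.d.\ steps, whose $n$-step densities satisfy
\begin{align}\label{kernel}
A^{-1}R_n^{-d}e^{-A|x|^2/R_n^2}\le p_n(x)\le AR_n^{-d},\qquad n\ge1,\ x\in\R^d.
\end{align}
\item The right-hand side of \eqref{ballistic} is at most $A$, and for $1\le n\le N$,
\begin{align}\label{incr}
\limsup_{M\to\infty}\frac1M\sum_{i=0}^{M-n}\EE_{M\tau}|X_{(i+n)\tau}-X_{i\tau}|^2\le AR_n^2 .
\end{align}
\end{enumerate}
There is $K_0=K_0(d,\alpha,A)$ such that, if $\beta^2\tau\Sigma_N\ge K_0$, then $\gamma(0)-\lambda(0)\ge1/(\alpha N\tau)$.
\end{proposition}
\begin{proof}
Here $c,C$ depend only on $d$ and $A$. Let $S$ be the random walk, with $S_0$ of density proportional to $(1+|x|)^{-d-1}$. Put $\psi(y)=e^{-|y|}$. We apply Lemma \ref{plant} to
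\begin{align*}
h(-r,y)=\varepsilon\,\psi(y-S_i),\qquad r\in[i\tau,(i+1)\tau),\quad 0\le i<M .
\end{align*}
We choose $\varepsilon$ so that $\eta:=\varepsilon^2\tau$ equals $1/(C_1\Sigma_N)$, with $C_1\ge1$ fixed below. In particular $\eta\le1$.

\emph{Step 1: the cost.} We have $\langle h,h'\rangle=\eta\sum_i\psi*\psi(S_i-S_i')$. Hence
\begin{align*}
e^{\langle h,h'\rangle}\le\prod_{i<M}\big(1+C\eta\,\psi*\psi(S_i-S_i')\big).
\end{align*}
Given $S'$ and $S_0,\dots,S_i$, the mean of $\psi*\psi(S_{i+n}-S'_{i+n})$ is at most $CR_n^{-d}$, by \eqref{kernel}. Moreover
\begin{align*}
\sum_{n\ge1}e^{-n/N}R_n^{-d}\le\Sigma_N+NR_N^{-d}\le2\Sigma_N .
\end{align*}
Expanding the product, we obtain
\begin{align*}
\mathsf Ee^{\langle h,h'\rangle}\le1+CM\sum_{k\ge0}\ \sum_{n_1+\dots+n_k\le M}\ \prod_{j=1}^kC\eta R_{n_j}^{-d}
\le1+CMe^{M/N}\sum_{k\ge0}(2C\eta\Sigma_N)^k .
\end{align*}
We fix $C_1$ so that $2C\eta\Sigma_N\le1/2$. Then
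\begin{align}\label{cost}
\log\mathsf Ee^{\langle h,h'\rangle}\le M/N+o(M).
\end{align}

\emph{Step 2: the gain.} Fix the path $X$, and write $x_i=X_{i\tau}$ and $\kappa=\alpha\beta\varepsilon\tau/(2e^2)$. Since $\rho*\psi\ge e^{-1}\psi$,
\begin{align*}
\frac{\alpha\beta}2\int_0^T\rho*h(-r,X_r)\,\der r\ge\sum_{i<M}\kappa e^{-O_i}\one_{\{|S_i-x_i|\le1\}} .
\end{align*}
Let $\mathcal Z$ be the $\mathsf E$-mean of the exponential of the left-hand side. Using $e^y\ge1+y$ in each factor, we get $\mathcal Z\ge\sum_Iz(I)$. The sum is over $I\subset\{0,\dots,M-1\}$, and
\begin{align*}
z(I)=\mathsf E\prod_{i\in I}\kappa e^{-O_i}\one_{\{|S_i-x_i|\le1\}} .
\end{align*}
Suppose $I=\{i_0<\dots<i_k\}$ with $i_0<N$, and put $n_j=i_j-i_{j-1}$. The Markov property and \eqref{kernel} give
\begin{align}\label{chain}
z(I)\ge\frac{c'}{(1+|x_{i_0}|)^{d+1}}\,\prod_{j=0}^ke^{-O_{i_j}}\prod_{j=1}^kc\kappa R_{n_j}^{-d}\exp\Big(-\frac{2A|x_{i_j}-x_{i_{j-1}}|^2}{R_{n_j}^2}\Big),
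\end{align}
where $c'>0$ does not depend on $M$, $I$ or $X$.

We now choose $I$ at random. Let $q(n)=R_n^{-d}/\Sigma_N$ for $1\le n\le N$, and let $\bar n\le N$ be the mean of $q$. Let $i_0<i_1<\cdots$ be the stationary renewal process with gap law $q$. Thus $i_0=i$ with probability $\bar n^{-1}\sum_{n>i}q(n)$, and every $i\ge0$ is a renewal point with probability $1/\bar n$. Stop at the first index $k$ with $i_k\ge M-N$, and let $I=\{i_0,\dots,i_k\}$.

A given realisation of $I$ has probability at most $\prod_{j=1}^kq(n_j)$. By Jensen's inequality, $\log\mathcal Z$ is therefore at least the mean of $\log z(I)-\sum_j\log q(n_j)$. Inserting \eqref{chain},
\begin{align*}
\log\mathcal Z\ge{}&\frac1{\bar n}\sum_{i<M-N}\ \sum_{n=1}^Nq(n)\Big[\log(c\kappa\Sigma_N)-\frac{2A|x_{i+n}-x_i|^2}{R_n^2}\Big]\\
&-\frac1{\bar n}\sum_{i<M}O_i+\log c'-(d+1)\log\Big(1+\sum_{i<N}O_i\Big).
\end{align*}
By \eqref{ballistic}, the last term has $\EE_T$-mean $O(\log M)$. So assumption 2 yields
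\begin{align*}
\EE_T\log\mathcal Z\ge\frac M{\bar n}\Big[\log(c\kappa\Sigma_N)-2A^2-\sqrt A\Big]-o(M).
\end{align*}
Now $\kappa\Sigma_N=\frac\alpha{2e^2}(\beta^2\tau\Sigma_N/C_1)^{1/2}$. If $K_0$ is large, the bracket is at least $1$, and so $\EE_T\log\mathcal Z\ge M/N-o(M)$. With \eqref{cost} and Lemma \ref{plant}, this gives $\alpha(a(T)-m(T))\ge M/N-o(M)$. It remains to divide by $T=M\tau$.
\end{proof}

For $d=2$ the ballistic bound \eqref{ballistic} is too weak. The next lemma shows that, if there is no gap, the increments of the polymer are diffusive up to a logarithm.

\begin{lemma}\label{diff}
Let $d=2$. Assume that $\gamma(p)\le\lambda(0)+C_0|p|^2$ for some $C_0\ge1$ and all $p\in\R^2$. Then there is $C$ such that, for all $n\ge1$,
\begin{align*}
\limsup_{M\to\infty}\frac1M\sum_{i=0}^{M-n}\EE_M|X_{i+n}-X_i|^2\le Cn(1+\log n).
\end{align*}
\end{lemma}
\begin{proof}
Constants do not depend on $n$ or $M$. Write $u=u_{-M}$ and $\lambda=\lambda(0)$, and fix a residue class modulo $n$. Let $r_1<\dots<r_J$ be its elements in $[1,M]$, and set $r_0=0$ and $r_{J+1}=M$. For $0\le j\le J$ put
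\begin{align*}
\ell_j=r_{j+1}-r_j\le n,\qquad\Delta_j=X_{r_{j+1}}-X_{r_j},\qquad Y_j(p,x)=u^p_{-r_{j+1}}(-r_j,x)-p\cdot x .
\end{align*}
The fields $Y_j$ are independent, and $Y_j(p,x)$ has the law of $U^p_{\ell_j}$. Let $\pi(x)=c(1+|x|)^{-3}$, with $c$ so small that $\int_{\R^2}\pi\le1$ and $\sum_{\mathbb Z^2}\pi\le1$. We introduce two nonnegative variables of mean at most one.

The first is
\begin{align*}
\mathcal M=\prod_{j=0}^J\sum_{k\in\mathbb Z^2}\pi(k)\exp\Big(\alpha\Big[\frac kn\cdot\Delta_j+u(-r_j,X_{r_j})-u(-r_{j+1},X_{r_{j+1}})-Y_j\Big(\frac kn,X_{r_j}\Big)\Big]\Big).
\end{align*}
Apply Lemma \ref{lin} on $[-r_{j+1},-r_j]$ to $u$ and $u^{k/n}_{-r_{j+1}}$. It shows that the $j$-th factor has $P_M$-conditional mean at most one, given the path up to time $r_j$. Hence $\EE_M\mathcal M\le1$.

For the second, define
\begin{align*}
\mathcal N(x_1,\dots,x_J)=\prod_{j=0}^J\sum_{k\in\mathbb Z^2}\pi(k)\exp\Big(\alpha\Big[Y_j\Big(\frac kn,x_j\Big)-\ell_j\Big(\lambda+C_0\frac{|k|^2}{n^2}\Big)\Big]\Big),\qquad x_0=0 .
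\end{align*}
For fixed points $x_j$ we have $\E\mathcal N\le1$, by independence and because $a_p(\ell)\le\ell\gamma(p)$. Let $D$ be the density of $(X_{r_1},\dots,X_{r_J})$ under $P_M$, divided by $\prod_{j<J}\pi(x_{j+1}-x_j)$. From now on $\mathcal N$ and $D$ are evaluated at $(X_{r_1},\dots,X_{r_J})$. Then $\EE_M[\mathcal N/D]\le1$, and by the Cauchy--Schwarz inequality
\begin{align}\label{half}
\EE_M\sqrt{\mathcal M\mathcal N/D}\le1 .
\end{align}

We next bound $\EE_M\log D$. Let $G$ be the transition density of the polymer from time $r_j$ to time $r_{j+1}$, with $j<J$. Let $\tilde G$ be the transition density obtained by switching off the drift during $[r_{j+1}-1,r_{j+1}]$. Then $\tilde G\le1$, so $\int G\log G\le\int G\log(G/\tilde G)$. By Girsanov's theorem, this is at most half the mean of $\int_{r_{j+1}-1}^{r_{j+1}}|b_r|^2\der r$. The Markov property now gives
\begin{align}\label{entropy}
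\EE_M\log D\le\frac12\sum_{j=1}^J\EE_M\int_{r_j-1}^{r_j}|b_r|^2\der r+C\sum_{j<J}\big(1+\EE_M\log(1+|\Delta_j|)\big).
\end{align}

Let $\delta=1/(4C_0)$, and let $k_j$ be a lattice point nearest to $\delta\Delta_j$. Then
\begin{align*}
\frac{k_j}n\cdot\Delta_j-\ell_jC_0\frac{|k_j|^2}{n^2}\ge\frac{k_j\cdot\Delta_j-C_0|k_j|^2}n\ge\frac{\delta|\Delta_j|^2}{4n}-C .
\end{align*}
Keep only the term $k=k_j$ in the $j$-th factors of $\mathcal M$ and $\mathcal N$. The terms $Y_j$ cancel and the terms in $u$ telescope, so
\begin{align*}
\log(\mathcal M\mathcal N)\ge\alpha(U_M-M\lambda)+\frac{\alpha\delta}{4n}\sum_j|\Delta_j|^2-C\sum_j\big(1+\log(1+|\Delta_j|)\big).
\end{align*}
By \eqref{half} and Jensen's inequality, the mean of the right-hand side is at most $\EE_M\log D$.

We add these inequalities over the $n$ residue classes. Altogether there are $M+n$ increments $\Delta_j$, and they include every $X_{i+n}-X_i$. By \eqref{ballistic}, their mean lengths add up to at most $CnM$. By concavity, the logarithmic terms therefore contribute at most $C(M+n)(1+\log n)$. Each unit time interval occurs once in \eqref{entropy}, so by \eqref{energy} the drift terms contribute at most $CM$. Hence
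\begin{align*}
\frac{\alpha\delta}{4n}\sum_{i=0}^{M-n}\EE_M|X_{i+n}-X_i|^2\le\alpha n\big(M\lambda-m(M)\big)+C(M+n)(1+\log n).
\end{align*}
Since $m(M)/M\to\lambda$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
For (i) and (iii), Remark \ref{gal} reduces us to $\theta=0$ and $\nabla f(0)=0$.

(i) Take $\tau=1$, $R_n=n$ and the Cauchy walk, for which $p_n(x)=n/(\pi(n^2+x^2))$. Then \eqref{kernel} holds. The triangle inequality and \eqref{ballistic} give \eqref{incr} for all $n$, with one constant $A$. Since $\Sigma_N\to\infty$, Proposition \ref{crit} applies for $N$ large.

(iii) Let $\beta\ge1$. Take $\tau=1/\beta$, $N=1$, $R_n=\sqrt n$ and the standard Gaussian walk. The right-hand side of \eqref{ballistic} is at most $16\Lambda^2\|\rho\|_2^2+8d$. So the assumptions of Proposition \ref{crit} hold with $A$ independent of $\beta$ and $\theta$. Since $\beta^2\tau\Sigma_1=\beta$, it suffices to take $\beta\ge K_0$.

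(ii) Suppose that $\gamma$ has a second order expansion at $\theta$, with gradient $v$, and that $\gamma(\theta)=\lambda(\theta)$. By Lemma \ref{rates}, $\gamma$ grows at most quadratically. Hence, for some $C_0\geq1$,
\begin{align*}
\gamma(\theta+p)\le\lambda(\theta)+v\cdot p+C_0|p|^2,\qquad p\in\R^2 .
\end{align*}
After the transformation of Remark \ref{gal} with this $v$, Lemma \ref{diff} applies. It gives \eqref{incr} for all $n$, with $\tau=1$ and $R_n^2=n(1+\log n)$.

We need a walk satisfying \eqref{kernel} for this sequence. Let $\zeta_i\ge1$ be i.i.d.\ with $\mathsf P(\zeta_i>y)=1/y$ for $y\geq1$. Let the $i$-th step be centred Gaussian with covariance $\zeta_iI$. With $s_n=\zeta_1+\dots+\zeta_n$,
\begin{align*}
p_n(x)=\mathsf E\big[(2\pi s_n)^{-1}e^{-|x|^2/2s_n}\big].
\end{align*}
The variable $\zeta_i\wedge\sqrt n$ has mean $1+\frac12\log n$ and second moment at most $2\sqrt n$. Chebyshev's inequality gives $\mathsf P(s_n\le R_n^2/4)\le8/\sqrt n$. Since $s_n\ge n$, it follows that $\mathsf Es_n^{-1}\le CR_n^{-2}$. This is the upper bound in \eqref{kernel}. It also shows that $s_n\ge R_n^2/(4C)$ with probability at least $3/4$.

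On the other hand, $\mathsf P(\max_{i\le n}\zeta_i>4n)\le1/4$ and $\mathsf E[\zeta_i\wedge4n]\le3(1+\log n)$. So $s_n\le12R_n^2$ with probability at least $1/2$. Thus $s_n$ is comparable to $R_n^2$ with probability at least $1/4$, which gives the lower bound in \eqref{kernel}.

Now $\Sigma_N=\sum_{n\le N}1/(n(1+\log n))$ tends to infinity. Proposition \ref{crit} gives $\gamma(\theta)>\lambda(\theta)$, a contradiction.

By Alexandrov's theorem, the convex function $\gamma$ has a second order expansion almost everywhere. If $f$ is a quadratic form, Remark \ref{gal} with $v=\nabla f(\theta)$ gives $\tilde f=f$. Then $\gamma(\theta)=\gamma(0)+f(\theta)$, which is smooth.
\end{proof}

\subsection{Second and third behaviours: localisation of the endpoint}
For $\delta>0$ we consider the set
\begin{align*}
\mathcal A_t^\delta=\{y\in\R^d:\ \mu_t(B(y,1))>\delta\}.
\end{align*}
It can be covered by $C(d)/\delta$ unit balls.

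\begin{theorem}\label{loc}
Assume Hypothesis \ref{H1} and let $\theta\in\Gamma$. In particular, we may be in any of the three cases of Theorem \ref{gap}. Let $\varepsilon\in(0,1)$.
\begin{itemize}
\item[(a)] There is $\delta>0$ such that, almost surely, the set of $t$ with $\mu_t(\mathcal A_t^\delta)>1-\varepsilon$ has lower density at least $1-\varepsilon$.
\item[(b)] There are $R<\infty$ and $c>0$ such that, almost surely, the set of $t$ with $\sup_y\mu_t(B(y,R))\ge1-\varepsilon$ has lower density at least $c$.
\end{itemize}
The constants $\delta$, $R$ and $c$ are deterministic.
\end{theorem}
\begin{proof}
We may assume $\theta=0$, and we write $\lambda=\lambda(0)$.

(a) Since $\gamma(0)>\lambda$, we can fix $n$ so large that $z_0:=a(n)-\alpha^{-1}\log(4/\varepsilon)$ satisfies
\begin{align}\label{choice}
\Delta:=z_0-1-m(n)>0,\qquad n\lambda-m(n)\le\varepsilon\Delta .
\end{align}
Write $\varphi=\varphi_{t,n}$, and set
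\begin{align*}
Z_t=\frac1\alpha\log\int e^{\alpha\varphi}\,\der\mu_t,\qquad F_t=\{\mu_t(\mathcal A_t^\delta)\le1-\varepsilon\}\in\G_t .
\end{align*}
We have $Z_t\ge\int\varphi\,\der\mu_t$ and $\E[e^{\alpha Z_t}\mid\G_t]=e^{\alpha a(n)}$. So $Z_t$ is bounded in $L^2$ uniformly in $t$, and $\E[Z_t\mid\G_t]\ge m(n)$. We claim that, for $\delta$ small and all $t$,
\begin{align}\label{drift}
\E[Z_t\mid\G_t]\ge m(n)+\Delta\one_{F_t}.
\end{align}

On $F_t$, let $\nu$ be $\mu_t$ conditioned on the complement of $\mathcal A_t^\delta$. A ball of radius $1/2$ which meets this complement has $\mu_t$-mass at most $\delta$. Hence $\nu(B(y,L))\le CL^d\delta/\varepsilon$ for all $y$ and all $L\ge1$. Choose $K$ such that $\phi=e^{\alpha\varphi}\wedge K$ has mean at least $e^{\alpha a(n)}/2$. Then
\begin{align*}
\operatorname{Var}\Big(\int\phi\,\der\nu\ \Big|\ \G_t\Big)\le CK^2L^d\delta/\varepsilon+\sup_{|y|\ge L}|\operatorname{Cov}(\phi(0),\phi(y))| .
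\end{align*}
By mixing, this is as small as we like if we take $L$ large and then $\delta$ small.

So the event $\mathcal B=\{\int\phi\,\der\nu<e^{\alpha a(n)}/4\}$ has conditional probability at most $\eta$, where $\eta\to0$ as $\delta\to0$. Outside $\mathcal B$ we have $Z_t\ge z_0$, and on $\mathcal B$ we use $Z_t\ge\int\varphi\,\der\mu_t$. On $F_t$ this gives
\begin{align*}
\E[Z_t\mid\G_t]\ge z_0-\sqrt\eta\,\big(|z_0|+(\E U_n^2)^{1/2}\big)\ge z_0-1
\end{align*}
for $\delta$ small. This proves \eqref{drift}.

Fix $t_0\in[0,n)$ and put $t_k=t_0+kn$. By \eqref{step}, $U_{t_k}-U_{t_0}\ge\sum_{j<k}Z_{t_j}$. Each $Z_{t_j}$ is $\G_{t_{j+1}}$-measurable. The strong law for martingales, \eqref{drift} and Lemma \ref{rates} give, almost surely,
\begin{align*}
n\lambda\ge m(n)+\Delta\limsup_{k\to\infty}\frac1k\sum_{j<k}\one_{F_{t_j}} .
\end{align*}
By \eqref{choice}, the upper limit is at most $\varepsilon$. We integrate over $t_0$, using Fubini's theorem and Fatou's lemma, and obtain (a).

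(b) By (a), there is $\delta$ such that the set of $t$ with $\mathcal A_t^\delta\ne\emptyset$ has lower density at least $1/2$. We shall find $R$ and $c_1>0$, independent of $t$, such that
\begin{align}\label{boost}
\Pb\Big(\sup_y\mu_{t+1}(B(y,R))\ge1-\varepsilon\ \Big|\ \G_t\Big)\ge c_1\quad\text{on }\{\mathcal A_t^\delta\ne\emptyset\}.
\end{align}
The strong law for martingales along $t_0+\mathbb N$, followed by integration over $t_0\in[0,1)$, then gives (b) with $c=c_1/2$.

Work conditionally on $\G_t$, and choose a $\G_t$-measurable point $y_t$ in the open set $\mathcal A_t^\delta$. Seen from $(-t,y_t)$, the noise in the layer $[-t-1,-t]$ is still a white noise. Put
\begin{align*}
h=K\one_{[-t-1,-t]\times B(y_t,2)},
\end{align*}
and mark with a superscript $h$ the objects built from $\xi+h$. The shift does not affect $U_t$ or $\mu_t$. In the layer, the force $\beta\rho*h$ is nonnegative, equals $\beta K$ on $B(y_t,1)$, and vanishes outside $B(y_t,3)$.

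Let $\varphi_*$ be the infimum of $\varphi_{t,1}$ over $B(y_t,1)$. Let $\vartheta$ be the infimum, over $y\in B(y_t,1)$, of the mean time spent in $B(y_t,1)$ under $P^{u_{-t-1}}_{-t,y}$. We have $\vartheta>0$, because the drift is locally bounded. The law of $(\varphi_*,\vartheta)$ depends on neither $t$ nor $K$. By \eqref{sandwich}, $\varphi_{t,1}^h\ge\varphi_*+\beta K\vartheta$ on $B(y_t,1)$. So \eqref{step} gives
\begin{align*}
U_{t+1}^h\ge U_t+\alpha^{-1}\log\delta+\varphi_*+\beta K\vartheta .
\end{align*}
Let $\mathcal V$ be the event that the path avoids $B(y_t,3)$ during $[t,t+1]$. Lemma \ref{lin}, applied to the shifted solution with the shift $-h$, gives $P^h_{t+1}(\mathcal V)\le e^{\alpha(U_{t+1}-U_{t+1}^h)}$. Therefore
\begin{align*}
P_{t+1}^h(\mathcal V)\le\delta^{-1}\exp\big(\alpha[U_{t+1}-U_t-\varphi_*-\beta K\vartheta]\big).
\end{align*}
By \eqref{step}, $\E[e^{\Lambda(U_{t+1}-U_t)}\mid\G_t]\le\E e^{\Lambda U_1}<\infty$. Hence we can fix $K$, independent of $t$, such that $P^h_{t+1}(\mathcal V)\le\varepsilon/2$ with conditional probability at least $3/4$.

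In the layer, the drift of the shifted polymer depends only on the noise of the layer. It grows sublinearly, and its law seen from $(-t,y_t)$ does not depend on $t$. So we can fix $R$ such that the following holds with conditional probability at least $3/4$: from every point of $[-t-1,-t]\times B(y_t,3)$, the shifted polymer ends in $B(y_t,R)$ with probability at least $1-\varepsilon/2$.

By the strong Markov property, $\mu^h_{t+1}(B(y_t,R))\ge1-\varepsilon$ with conditional probability at least $1/2$. The Cameron--Martin formula and the Cauchy--Schwarz inequality now give \eqref{boost}, with $c_1=\frac14e^{-\|h\|_2^2}$.
\end{proof}

\section{Application to an ergodic control problem}
We finish by stating the result in terms of control in a known random potential.

\begin{hypo}\label{H2}
The running cost $L\in C^2(\R^d)$ satisfies $\Lambda^{-1}I\le\nabla^2L\le\alpha^{-1}I$, and $\rho$, $\beta$ are as in Hypothesis \ref{H1}.
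\end{hypo}

The Hamiltonian $f(p)=\sup_k\{k\cdot p-L(k)\}$ then satisfies Hypothesis \ref{H1}. Fix the noise. A control is a process $k$, progressively measurable for the filtration of $B$, such that $|k_r|\le C(1+\sup_{s\le r}|B_s|)$ for some constant $C$. The controlled state is $X_r^k=\int_0^rk_s\,\der s+B_r$, and the reward is
\begin{align*}
\mathcal R^T(k)=E\Big[J_T(X^k)-\int_0^TL(k_r)\,\der r+\theta\cdot X_T^k\Big].
\end{align*}
Here $J_T(X^k)$ is the potential collected along the path.

\begin{theorem}
Assume Hypothesis \ref{H2}. The maximal reward is $U_T^\theta$. It is attained by a unique control, whose trajectory is the polymer \eqref{polymer}. The reward per unit time converges to $\lambda(\theta)$ in probability. In each case of Theorem \ref{gap}, the law of the optimal terminal state satisfies (a) and (b) of Theorem \ref{loc}.
\end{theorem}
\begin{proof}
Identity \eqref{ito}, applied to $X^k$, gives
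\begin{align*}
U_T^\theta-\mathcal R^T(k)=E\int_0^T\big[f(p_r)+L(k_r)-k_r\cdot p_r\big]\der r .
\end{align*}
The integrand is nonnegative, and it vanishes exactly when $k_r=\nabla f(p_r)$. This feedback is admissible, since it grows sublinearly in the state. The remaining statements follow from Lemma \ref{rates}, the concentration bound in its proof, and Theorems \ref{gap} and \ref{loc}.
\end{proof}

\begin{rema}
Take $d=2$ and $L(k)=k_1^2/(2c_1)+k_2^2/(2c_2)$, with $c_1,c_2>0$. Then \eqref{HJB} is the anisotropic KPZ equation with nonlinearity $\frac12c_1(\partial_1u)^2+\frac12c_2(\partial_2u)^2$. The Cole--Hopf transformation linearises it only when $c_1=c_2$. By Theorem \ref{gap}(ii), the optimal trajectories localise for all $c_1,c_2>0$, every slope and every $\beta>0$.
\end{rema}

\end{document}
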